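\documentclass[a4paper,10pt]{article}
\usepackage{amssymb, amsmath, amsthm, enumerate}

\newcommand \id{\mathrm{id}}
\newcommand \Ker{\operatorname{Ker}}
\newcommand \Span{\operatorname{Span}}
\newcommand \Tr{\operatorname{Tr}}
\newcommand \ad{\mathrm{ad}}
\newcommand \g{\mathfrak{g}}
\newcommand \n{\mathfrak{n}}
\newcommand \tn{\tilde{\mathfrak{n}}}
\newcommand \z{\mathfrak{z}}
\newcommand \ag{\mathfrak{a}}
\newcommand \ug{\mathfrak{u}}
\newcommand \ip[2]{\langle #1, #2 \rangle}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem*{remarks*}{Remarks}

\begin{document}

\title{A short proof of the classification of harmonic homogeneous\\ manifolds of nonpositive curvature
\footnote{2020 \emph{Mathematics Subject Classification.} Primary: 53C30, 53C25.}}
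\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a \emph{harmonic} manifold, the volume density is the same along all geodesics. Nikolayevsky and Heber
showed that a nonflat harmonic homogeneous manifold of nonpositive curvature is a Damek-Ricci space.
We give a short proof of this theorem. After the usual passage to a solvable group, we evaluate the
density along a complex geodesic with isotropic velocity. There the Jacobi equation reduces to one with
constant coefficients, and the density has to be Euclidean. The Damek-Ricci structure is read off from
the first zero of the resulting determinant.
\end{abstract}

\section{Introduction}\label{s:intro}

Consider a unit speed geodesic $\gamma$ in a complete Riemannian manifold $M^n$, and an orthonormal basis
$X_1, \dots, X_{n-1}$ of $\dot\gamma(0)^\perp$. Let $y_j$ be the Jacobi field along $\gamma$ with
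$y_j(0)=0$ and $\nabla_{\dot\gamma}y_j(0)=X_j$. The \emph{volume density function} of $\gamma$ is
$$
V_\gamma(t)=\det (y_1(t), \dots, y_{n-1}(t)).
$$
The determinant may be computed in any continuous orthonormal frame of $\dot\gamma^\perp$ extending
the basis $X_j$, since two such frames differ by a matrix from $\mathrm{SO}(n-1)$.

\begin{definition*}
The manifold $M^n$ is \emph{harmonic} if all its unit speed geodesics have the same volume density
function, which is then denoted by $V(t)$.
\end{definition*}

The coefficient of $t^{n+1}$ in $V_\gamma(t)$ is $-\frac16\mathrm{Ric}(\dot\gamma(0),\dot\gamma(0))$, so
harmonic manifolds are Einstein \cite[Ch.~6]{B}.

The question whether every harmonic manifold is flat or locally rank-one symmetric goes back to
Lichnerowicz \cite{Li}. Szab\'o \cite{S} answered it positively for compact manifolds with finite
fundamental group, while Damek and Ricci \cite{DR} found noncompact homogeneous counterexamples.
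Up to scaling, a \emph{Damek-Ricci space} is a simply connected Lie group with a left invariant metric
whose Lie algebra is an orthogonal sum $\mathbb{R}A \oplus \ug \oplus \z$, with $\|A\|=1$ and $\z \ne 0$, such that
\begin{equation}\label{eq:DR}
\ad_{A|\ug}=\tfrac12 \id, \quad \ad_{A|\z}=\id, \quad [\ug,\ug]\subset \z, \quad [\ug\oplus\z,\z]=0, \quad
J_Z^2=-\id \ \text{ for all unit } Z \in \z.
\end{equation}
Here $J_Z \in \mathrm{End}(\ug)$ is given by $\ip{J_ZX}{X'}=\ip{Z}{[X,X']}$. As in \cite{N}, the real
hyperbolic spaces are included, as the case $\ug=0$.

The subject of this paper is the following result of Nikolayevsky \cite{N}.

\begin{theorem*}
Let $M$ be a harmonic homogeneous manifold of nonpositive sectional curvature. If $M$ is not flat,
then its universal cover is isometric to a Damek-Ricci space.
\end{theorem*}

Solvable groups with two-step nilpotent commutator subgroup had been treated earlier in \cite{D, BPR}.
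For the general statement we know of two proofs.
\begin{enumerate}[(a)]
\item The proof in \cite{N} expands the density to the second order in the direction of the geodesic.
It then restricts the eigenvalues of $\ad_A$ by means of a curvature inequality, a linear relation valid on
Einstein solvmanifolds, and two applications of the second Ledger formula. One case survives, and is
excluded by a computer calculation.
\item Heber \cite{H2} independently obtained a more general theorem, on asymptotically harmonic
homogeneous Einstein spaces. He expresses the stable Jacobi fields through hypergeometric functions, finds
that a certain product of such expressions is constant, and shows by analytic continuation that each factor
is constant.
\end{enumerate}

We start from the same structure theory as these two proofs, and replace the rest by an elementary
argument. It involves no formula for the curvature tensor, no special functions and no exceptional
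sets of eigenvalues.

Several ingredients are borrowed. The totally geodesic hyperbolic plane we work with, and the splitting of its
normal space into lines and planes, appear in both \cite{N} and \cite{H2}; Heber credits Druetta with the
underlying computation of geodesics and Jacobi operators. The idea of Lemma~\ref{l:rank}, and that of
separating the factors of a product by going into the complex domain, are in \cite{H2}.
Evaluating the conditions of harmonicity on null vectors is classical for indefinite metrics \cite{LW, RWW}.
What appears to be new is the identity of Lemma~\ref{l:identity} and the way it is solved in
Lemma~\ref{l:algebra}.

Section~\ref{s:plan} states the results we quote and outlines the argument. The details are
in Section~\ref{s:proof}.

\section{Plan of the proof}\label{s:plan}

By a \emph{solvmanifold} we mean a simply connected solvable Lie group $G$ with a left invariant metric.
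We write $\g$ for its Lie algebra, $\n=[\g,\g]$ and $\ag=\n^\perp$. A solvmanifold is \emph{standard} if
$\ag$ is abelian. It is of \emph{Iwasawa type} if, in addition, $\ad_A$ is symmetric for every $A \in \ag$,
and $\ad_{A|\n}$ is positive definite for some $A \in \ag$.

We quote two structure theorems. Neither concerns harmonicity, and \cite{N} makes the same two reductions.
\begin{enumerate}[(i)]
\item A simply connected homogeneous manifold of nonpositive sectional curvature is isometric to a
standard solvmanifold (\cite{AW}; see also \cite{He}).
\item A standard Einstein solvmanifold of negative scalar curvature is isometric to a solvmanifold of
Iwasawa type (\cite[Theorem~4.10]{H1}; see also \cite[Section~2]{La}).
\end{enumerate}

A nonflat manifold $M$ as in the Theorem is Einstein, and its scalar curvature is negative, because its sectional
curvatures are nonpositive and not all zero. Applying (i) and (ii) to the universal cover, we see that the Theorem is a
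consequence of the next statement, in which the sign of the curvature plays no role.

\begin{proposition*}
A harmonic solvmanifold $G$ of Iwasawa type with $\n \ne 0$ is a Damek-Ricci space.
\end{proposition*}

The growth rate of $V$ shows that $\ag$ is a line $\mathbb{R}A$ (Lemma~\ref{l:rank}). Let $Z$ be an
eigenvector of $\ad_A$ with the largest eigenvalue, $\|A\|=\|Z\|=1$. The Taylor coefficients of the density
along the geodesic with initial velocity $aA+bZ$ are homogeneous polynomials in $a,b$. By harmonicity they are
constant on the unit circle, so those of positive degree vanish at $(a,b)=(1,i)$ (Lemma~\ref{l:null}).

For this initial velocity the Jacobi equation is solved by matrix exponentials, and we arrive at an identity
$|\det W(s)|=|2\sin\frac s2|^{n-2}$ for an explicit matrix $W(s)$ of size $n-2$ (Lemma~\ref{l:identity}).
The diagonal blocks of $W$ are unit speed curves in the complex numbers or in the quaternions. So the determinant
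can have a zero of order $n-2$ at $s=2\pi$ only if $W(2\pi)=0$. A few lines of linear algebra lead from there to
\eqref{eq:DR} (Lemma~\ref{l:algebra}).

\section{Proof}\label{s:proof}

\subsection{Notation and basic facts}\label{ss:facts}

From now on, $G$ is as in the Proposition and $n=\dim G$. Using left translations, we regard vector
fields along a curve in $G$ as $\g$-valued functions. A star denotes the metric adjoint, and a dot the
derivative in $t$. We use the Euler-Arnold form \cite{A} of the geodesic equation, and its linearization.

\begin{lemma}\label{l:Euler}
A curve $\gamma$ with $\gamma(0)=e$ is a geodesic if and only if its velocity $v(t)\in\g$ satisfies
$\dot v=\ad_v^*v$. In that case, the Jacobi field $y$ with $y(0)=0$ and $\nabla_{\dot\gamma}y(0)=X$ is determined by
\begin{equation}\label{eq:Jacobi}
\dot w=\ad_v^*w+\ad_w^*v, \qquad \dot y=w-[v,y], \qquad w(0)=X, \quad y(0)=0.
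\end{equation}
\end{lemma}

\begin{proof}
For a left invariant field $U$, the Koszul formula gives $\nabla_UU=-\ad_U^*U$, whence the first assertion.
The field $y$ is the variation field of the family of geodesics issuing from $e$ with initial velocities
$v(0)+\varepsilon X$. Let $v_\varepsilon(t)$ be their velocities, and put
$w=\partial_\varepsilon v_\varepsilon|_{\varepsilon=0}$. The first equation of \eqref{eq:Jacobi} is the
$\varepsilon$-derivative of the geodesic equation. The second is the Maurer-Cartan equation
$\partial_\varepsilon v-\partial_t y=[v,y]$.
\end{proof}

\begin{lemma}\label{l:rank}
$\dim \ag=1$.
\end{lemma}

\begin{proof}
The unit vectors $A\in\ag$ with $\ad_{A|\n}$ positive definite form a nonempty open subset $\Omega$ of the unit
sphere of $\ag$. Take $A \in \Omega$. As $A\perp[\g,\g]$, we have $\ad_w^*A=0$ for all $w \in \g$. So
$v\equiv A$ defines a geodesic, along which \eqref{eq:Jacobi} reads $\dot w=\ad_Aw$, $\dot y=w-\ad_Ay$.
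If $\ad_AX=\alpha X$, then $y=\alpha^{-1}\sinh(\alpha t)X$, or $y=tX$ when $\alpha=0$. Therefore
$$
\Tr\ad_A=\lim_{t\to\infty}t^{-1}\log V(t).
$$
Thus the nonzero linear function $A\mapsto\Tr\ad_A$ is constant on $\Omega$, which is impossible if $\dim\ag\ge2$.
\end{proof}

Let $A\in\ag$ be the unit vector for which $D=\ad_{A|\n}$ is positive definite, and let $\n_\alpha=\Ker(D-\alpha\,\id)$.
We scale the metric so that the largest eigenvalue of $D$ is $1$. Since $D$ is a derivation,
\begin{equation}\label{eq:grading}
[\n_\alpha,\n_\beta]\subset\n_{\alpha+\beta}, \quad \text{and hence} \quad [\n,\n_1]=0.
\end{equation}
Fix a unit vector $Z\in\n_1$, and put $\tn=\n\cap Z^\perp$ and $m=\dim\tn=n-2$. If $m=0$, then $G$ is the
hyperbolic plane, so assume $m\ge1$. On the $D$-invariant space $\tn$ we define a symmetric operator $B$ and a
skew-symmetric operator $J$ by
$$
B=D_{|\tn}-\tfrac12\id, \qquad \ip{JX}{X'}=\ip{Z}{[X,X']}.
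$$
Taking the inner product of $D[X,X']=[DX,X']+[X,DX']$ with $Z$ gives $J=JD+DJ$ on $\tn$. Thus
\begin{equation}\label{eq:BJ}
BJ=-JB, \qquad \text{and the eigenvalues of $B$ lie in $(-\tfrac12,\tfrac12]$.}
\end{equation}
Operators on $\tn$ are extended complex linearly to $\tn\otimes\mathbb{C}$, where $B$ and $iJ$ are Hermitian.

\subsection{Jacobi fields and the volume density function}\label{ss:jacobi}

For $(a,b)\in\mathbb{C}^2$, consider the following initial value problem for scalar functions $q,p$ and functions
$P,Y$ with values in $\mathrm{End}(\tn\otimes\mathbb{C})$:
\begin{equation}\label{eq:system}
\begin{gathered}
\dot q=-p^2, \qquad \dot p=pq, \qquad \dot P=(qD+pJ)P, \qquad \dot Y=P-qDY,\\
q(0)=a, \qquad p(0)=b, \qquad P(0)=\id, \qquad Y(0)=0.
\end{gathered}
\end{equation}
It has a unique solution holomorphic near $t=0$.

\begin{lemma}\label{l:null}
\emph{1.} If $a,b$ are real and $a^2+b^2=1$, then $V(t)=\sinh t\,\det Y(t)$.

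\emph{2.} If $(a,b)=(1,i)$, then $\det Y(t)=t^m$.
\end{lemma}

\begin{proof}
1. Let $v=qA+pZ$ with $q,p$ real. Then $\ad_vA=-pZ$, $\ad_vZ=qZ$ and, by \eqref{eq:grading}, $\ad_v=qD$ on $\tn$.
Moreover, for $X\in\tn$ and $U\in\g$ we have $\ip{\ad_X^*v}{U}=p\ip{Z}{[X,U]}$, which vanishes for $U=A$ and for $U=Z$.
Hence
$$
\ad_v^*v=-p^2A+pqZ, \qquad [v,X]=\ad_v^*X=qDX, \qquad \ad_X^*v=pJX.
$$
By Lemma~\ref{l:Euler}, the solution of \eqref{eq:system} therefore describes a unit speed geodesic with
velocity $qA+pZ$, together with its Jacobi fields $y=YX$ (and $w=PX$) for all $X\in\tn$. These fields stay in $\tn$
and contribute $\det Y$ to the density. The first of the three formulas also shows that the subgroup with Lie algebra
$\Span(A,Z)$ is totally geodesic. As $[A,Z]=Z$, it is a hyperbolic plane of curvature $-1$. The remaining Jacobi
field is tangent to this plane and contributes $\sinh t$.

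2. Differentiating \eqref{eq:system} repeatedly, we see that the Taylor coefficients of the solution at $t=0$ are
polynomials in $a,b$. As $Y=t\,\id+O(t^2)$, there are polynomials $d_k$ such that
$$
\det Y(t)=t^m\Bigl(1+\sum_{k\ge1}d_k(a,b)\,t^k\Bigr).
$$
For $r \ne 0$, the solution corresponding to $(ra,rb)$ is $(rq(rt),\,rp(rt),\,P(rt),\,r^{-1}Y(rt))$, so $d_k$ is homogeneous
of degree $k$. By assertion~1, $d_k$ takes a constant value $c_k$ on the real unit circle. It follows that
$d_k^2=c_k^2\,(a^2+b^2)^k$ on $\mathbb{R}^2$, and then on $\mathbb{C}^2$, both sides being polynomials.
So $d_k(1,i)=0$ for all $k\ge1$.
\end{proof}

We now solve \eqref{eq:system} for $(a,b)=(1,i)$. Put
$$
C=B+iJ, \qquad W(s)=\int_0^s e^{iuB}e^{iuC}\,du.
$$

\begin{lemma}\label{l:identity}
For all real $s$,
\begin{equation}\label{eq:main}
|\det W(s)|=\bigl|2\sin\tfrac s2\bigr|^m.
\end{equation}
\end{lemma}

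\begin{proof}
For $(a,b)=(1,i)$, the first two equations of \eqref{eq:system} are solved by $q=(1-t)^{-1}$ and $p=iq$. Substitute
$t=1-e^{-is}$, with $s\in\mathbb{C}$ small. Then $dt=ie^{-is}ds$ and $q\,dt=i\,ds$, and the other two equations become
$$
\frac{dP}{ds}=i(D+iJ)P, \qquad \frac{dY}{ds}+iDY=ie^{-is}P.
$$
So $P=e^{is(D+iJ)}$, and
$$
\frac{d}{ds}\bigl(e^{isD}Y\bigr)=ie^{-is}e^{isD}e^{is(D+iJ)}=ie^{isB}e^{isC},
$$
that is, $e^{isD}Y=iW(s)$. By assertion~2 of Lemma~\ref{l:null},
$$
i^m\det W(s)=e^{is\Tr D_{|\tn}}\,(1-e^{-is})^m
$$
for small $s$. Both sides are entire functions, so this holds for all $s$. For real $s$, taking absolute values gives
\eqref{eq:main}.
\end{proof}

\subsection{The eigenvalue set}\label{ss:root}

What is left is linear algebra: the next lemma uses only \eqref{eq:BJ} and \eqref{eq:main}.

\begin{lemma}\label{l:algebra}
\emph{1.} $W(2\pi)=0$.

\emph{2.} $JB=BJ=0$.

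\emph{3.} $4B^2-J^2=\id$.
\end{lemma}

\begin{proof}
1. By \eqref{eq:BJ}, the symmetric operators $B$ and $J^2$ commute, so they have a common eigenvector $X \in \tn$.
The space $\Span(X,JX)$ is invariant under $B$ and $J$, and hence so is its orthogonal complement. By induction,
$\tn$ is an orthogonal sum of invariant subspaces $E_j$ of this form, of dimensions $m_j\in\{1,2\}$.
Let $W_j(s)$ be the matrix of $W(s)$ on $E_j\otimes\mathbb{C}$ in an orthonormal basis of $E_j$.

If $m_j=1$, then $W_j$ is a curve in $\mathbb{C}$. It has unit speed, since $W'(s)=e^{isB}e^{isC}$ is unitary.

If $m_j=2$, then $X$ and $JX$ are eigenvectors of $B$ with opposite eigenvalues. So $iB$ and $iC=iB-J$ are traceless
and skew-Hermitian on $E_j\otimes\mathbb{C}$, and $W_j'(s)\in\mathrm{SU}(2)$. Now $\mathrm{SU}(2)$ is the unit
sphere in the real vector space of quaternions
$$
\mathbb{H}=\left\{\begin{pmatrix} z_1 & -\bar z_2\\ z_2 & \bar z_1\end{pmatrix} : z_1,z_2\in\mathbb{C}\right\},
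$$
on which the determinant is the square of the Euclidean norm. Thus $W_j$ is a unit speed curve in $\mathbb{H}$, and
$\det W_j=|W_j|^2$.

Equation \eqref{eq:main} now takes the form
$$
\prod\nolimits_j|W_j(s)|^{m_j}=\bigl|2\sin\tfrac s2\bigr|^m, \qquad \text{with} \quad \sum\nolimits_j m_j=m.
$$
As $s\to2\pi$, the right-hand side is asymptotic to $|s-2\pi|^m$. Because $W_j$ has unit speed, $|W_j(s)|$ either has
a nonzero limit or is asymptotic to $|s-2\pi|$. The orders of vanishing agree only if $W_j(2\pi)=0$ for every $j$.

2. Integrating $W''=i(BW'+W'C)$ over $[0,2\pi]$, we obtain
$$
e^{2\pi iB}e^{2\pi iC}-\id=i\bigl(BW(2\pi)+W(2\pi)C\bigr)=0.
$$
So $e^{2\pi iB}=e^{-2\pi iC}$ commutes with $C$. The map $\beta\mapsto e^{2\pi i\beta}$ is injective on
$(-\frac12,\frac12]$, so by \eqref{eq:BJ} the operators $B$ and $e^{2\pi iB}$ have the same eigenspaces. Hence $B$
commutes with $C=B+iJ$, and therefore with $J$. It also anticommutes with $J$, and the claim follows.

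3. As $B$ and $C$ commute, $W(s)=\int_0^se^{iu(2B+iJ)}du$. If $k$ is an eigenvalue of the Hermitian operator $2B+iJ$,
then $\int_0^se^{iku}du$ is an eigenvalue of $W(s)$. It vanishes at $s=2\pi$ by assertion~1, and at no $s\in(0,2\pi)$
by \eqref{eq:main}. So $k=\pm1$, and $\id=(2B+iJ)^2=4B^2-J^2$.
\end{proof}

\begin{proof}[Proof of the Proposition]
Multiplying assertion~3 of Lemma~\ref{l:algebra} by $B$ and using assertion~2, we get $4B^3=B$. By \eqref{eq:BJ}, the
only possible eigenvalues of $B$ are $0$ and $\frac12$, so $\n=\n_{1/2}\oplus\n_1$. The operator $J$ preserves
$\Ker B=\n_{1/2}$, and $J^2=-\id$ on this space by assertion~3. The unit vector $Z\in\n_1$ was arbitrary. Together with
\eqref{eq:grading}, this gives all the relations \eqref{eq:DR}, with $\ug=\n_{1/2}$ and $\z=\n_1$.
\end{proof}

The Theorem is proved.

\begin{remarks*}
1. A homogeneous manifold with nonpositive sectional curvature and negative definite Ricci tensor is simply connected
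\cite{K}. So a nonflat $M$ as in the Theorem is itself isometric to a Damek-Ricci space.

2. Nonpositivity of the curvature served only to reach a solvmanifold of Iwasawa type. In \cite[Sections~2.1--2.3]{H2},
Heber shows without this assumption that a noncompact, nonflat, simply connected harmonic homogeneous manifold is a
solvmanifold with $\dim\ag=1$. Combined with that reduction and with (ii), the Proposition also yields his classification
of such manifolds. It does not cover his result on asymptotically harmonic spaces, since Lemma~\ref{l:null} uses harmonicity.
\end{remarks*}

\end{document}
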